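\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Aff}{{\mbox{\bf A}}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\de}{\partial}

\begin{document}

\begin{center}
{\bf \Large The Embedding Problem for Affine Quadrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification:} Primary
14R10, 14E25; Secondary 14R20, 13B25.}}

\begin{abstract}
\noindent Let $K$ be an algebraically closed field of characteristic 0.
Makar-Limanov, van Rossum, Shpilrain and Yu left open whether the smooth
quadric surface $\{xy+z^2+1=0\}$ has a unique embedding in $\Aff^3$, up to
an automorphism of $\Aff^3$. We show that it does not. We give an explicit
family of embeddings and classify its members up to equivalence and up to
stable equivalence. The classes depend on two parameters, one of which is
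the $j$-invariant of an elliptic curve. More generally, the surface
$\{xy+z^n+1=0\}$ has an $n$-parameter family of stably inequivalent
embeddings in $\Aff^3$ for every $n\ge 2$.

We then show that uniqueness fails for the smooth affine quadric of every
dimension $d\ge 2$.
\end{abstract}

\bigskip

\noindent {\bf 1. Introduction}

\bigskip

Throughout, $K$ is an algebraically closed field of characteristic 0, and
$V(f)\subseteq\Aff^N$ is the hypersurface defined by a polynomial $f$ in $N$
variables. Hypersurfaces $V(f)$ and $V(\tilde f)$ are {\it equivalent} if
$\tilde f\circ\varphi=cf$ for some automorphism $\varphi$ of $\Aff^N$ and
some $c\in K^\ast$. They are {\it stably equivalent} if this holds after new
variables are adjoined. A hypersurface has a {\it unique embedding} if it is
equivalent to every hypersurface of $\Aff^N$ isomorphic to it. Thus we
compare the images of embeddings, and not just the maps.

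The line has a unique embedding in the plane, by the theorem of Abhyankar,
Moh and Suzuki \cite{AM}, \cite{Su}. The Embedding conjecture of Abhyankar
and Sathaye makes the same claim for a hyperplane in $\Aff^N$. It was
recently disproved for all $N\ge 4$ \cite{OAI} and is open for $N=3$.

The next hypersurfaces to consider are the smooth quadrics
$$Q_d=\{x_0x_1+x_2^2+\dots+x_d^2+1=0\}\subseteq\Aff^{d+1}.$$
The quadric $Q_2$ is the first of the surfaces $D(m)=\{xy^m+z^2+1=0\}$ in
Danielewski's counterexample to cancellation. For $m\ge2$, the surface $D(m)$
has inequivalent embeddings in $\Aff^3$. This was proved by Freudenburg and
Moser-Jauslin \cite{FM}, and in a stable form by Makar-Limanov, van Rossum,
Shpilrain and Yu \cite[Proposition 1.3]{MRSY}. The remaining case is recorded
as open in \cite[Section 1]{MRSY}, with a reference to
\cite[Question 1]{FM}:
\medskip

\noindent {\bf Embedding problem for the quadric.} Is every surface in
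$\Aff^3$ that is isomorphic to $\{xy+z^2+1=0\}$ also equivalent to it?
\medskip

Poloni \cite{Po} later found inequivalent embeddings of all surfaces
$\{x^my=f(x,z)\}$ with $m\ge 2$ and $\deg f(0,z)\ge2$. His construction,
like the one in \cite{FM}, multiplies $f$ by $1+x$, which does not change
the equivalence class when $m=1$. For $m=1$, inequivalent embeddings of
$\{xy=z^n+1\}$ were known for certain exponents $n$; see \cite{FM} and the
discussion in \cite[Section 5]{Po}.

We answer the question in the negative. Let $n\ge2$, and let $p\in K[z]$ be
monic of degree $n+1$. Put
$$q=p(z)-xy,\qquad
g_p=q^{n+1}y+\sum_{k=1}^{n+1}\frac{p^{(k)}(z)}{k!}\,x^{k-1}q^{n+1-k}.
\eqno(1)$$
We call $p$ {\it admissible} if its roots are distinct and add up to 0. The
admissible polynomials form a variety of dimension $n$.
\medskip

\noindent {\bf Theorem 1.1.} Let $n\ge 2$, and let $p,\tilde p$ be admissible
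polynomials of degree $n+1$.
\smallskip

\noindent {\bf (i)} The surface $V(g_p+1)\subseteq\Aff^3$ is isomorphic to
$\{xy+z^n+1=0\}$, but is not stably equivalent to it.
\smallskip

\noindent {\bf (ii)} The surfaces $V(g_p+1)$ and $V(g_{\tilde p}+1)$ are
stably equivalent if and only if they are equivalent, and this happens if and
only if
$$\tilde p(z)=\lambda^{n+1}p(z/\lambda)\quad
\mbox{for some $\lambda\in K$ with }\lambda^{n(n+2)}=1.$$

For the quadric, $n=2$ and $p=z^3+az+b$ with $4a^3+27b^2\ne0$. The embedded
surfaces have degree 10:
$$x^2+3xzq+(3z^2+a)q^2+yq^3+1=0,\qquad q=z^3+az+b-xy.$$
Two pairs $(a,b)$ give stably equivalent surfaces exactly when they are
related by $(a,b)\to(\lambda^2a,\lambda^3b)$ with $\lambda^8=1$. In
particular, the embedding determines the elliptic curve $w^2=p(z)$, and every
elliptic curve occurs.

We shall see that {\it all} nonzero fibers of $g_p$ are isomorphic to $Q_2$
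in this case. Planes behave differently: by a theorem of Kaliman \cite{Ka}, a
complex polynomial in three variables whose general fibers are planes is a
coordinate.

The way $g_p$ is produced is not new. It is an instance of Freudenburg's
local slice construction \cite{Fr}, and the connection between polynomials
killed by two locally nilpotent derivations and surfaces $\{xy=f(z)\}$ is due
to Daigle \cite{Da}. Our contributions here are the observation that a cubic
$p$ re-embeds the quadric, and the classification in part (ii). The use of
critical points to distinguish embeddings comes from \cite{SY} and
\cite{MRSY}.

Uniqueness also fails in all higher dimensions:
\medskip

\noindent {\bf Theorem 1.2.} For every $d\ge2$, there is a hypersurface in
$\Aff^{d+1}$ that is isomorphic to $Q_d$ but not stably equivalent to it. If
$d\ne3$, there are infinitely many such hypersurfaces, no two of them stably
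equivalent.
\medskip

The case $d=2$ is contained in Theorem 1.1. The quadric $Q_3\cong SL_2$ is
handled by a degeneration of one component of Nagata's automorphism:
\medskip

\noindent {\bf Proposition 1.3.} Let $\Delta=xz-y^2$. The hypersurface
$\{xt^2+2yt\Delta+z\Delta^2+1=0\}$ in $\Aff^4$ is isomorphic to $Q_3$, but is
not stably equivalent to it.
\medskip

For $d\ge4$, we start from the hyperplane of \cite{OAI} and obtain a statement
that is not limited to quadrics:
\medskip

\noindent {\bf Proposition 1.4.} Let $P\in K[y_1,\dots,y_m]$, where $m\ge3$,
and let $B\subseteq K^\ast$ be any finite set. There is a polynomial
$G\in K[t,u,y_1,\dots,y_m]$ with the following two properties:
\smallskip

\noindent {\bf (i)} $V(G)$ is isomorphic to $\{tu+P=0\}$.
\smallskip

\noindent {\bf (ii)} The critical values of $G$ are the critical values of
$P$ together with the elements of $B$.
\medskip

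We do not settle the Embedding conjecture for planes in $\Aff^3$, or the
Cancellation conjecture for $\Aff^3$. Nor do we decide whether the singular
cone $\{xy+z^2=0\}$ has a unique embedding (see \cite[Question 1]{Po}). Our
results also suggest two further questions.
\medskip

\noindent {\bf Problem 1.} Is every surface in $\Aff^3$ that is isomorphic to
$Q_2$ equivalent either to $Q_2$ or to $V(g_p+1)$ for a monic cubic $p$,
possibly with multiple roots?
\medskip

\noindent {\bf Problem 2.} Are there infinitely many inequivalent
hypersurfaces in $\Aff^4$ isomorphic to $SL_2$?

\bigskip

\noindent {\bf 2. The three-variable case}

\bigskip

For a polynomial $f$, let $\Crit(f)$ be the set of zeros of its gradient. The
values of $f$ on this set are its {\it critical values}. If
$\tilde f\circ\varphi=cf$ for an automorphism $\varphi$, then by the chain rule
$\varphi$ maps $\Crit(f)$ onto $\Crit(\tilde f)$. Hence the following data
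depend only on the stable equivalence class of $V(f)$: the codimension of
$\Crit(f)$, and the set of critical values of $f$ up to a common nonzero
factor.

Fix an admissible $p$ with roots $z_0,\dots,z_n$. Write $g=g_p$, and put
$$r=x+qz.$$
Since $r/q=z+x/q$ and $p(z)-q=xy$, Taylor's formula and (1) give
$$xg=q^{n+1}\bigl(p(r/q)-q\bigr). \eqno(2)$$
Modulo $q$, we have $g\equiv x^n\equiv r^n$. Therefore, there is a polynomial
$s\in K[x,y,z]$ such that
$$g=r^n+qs. \eqno(3)$$
For example, if $p=z^3+az+b$, then $s=xz+(2z^2+a)q+yq^2$.
\medskip

\noindent {\bf Proposition 2.1.} We have $K[x,y,z,g^{-1}]=K[q,r,s,g^{-1}]$.
Consequently, for every $c\in K^\ast$, the map $(q,r,s)$ is an isomorphism of
$V(g-c)$ onto the surface $\{X_1X_3+X_2^n=c\}$.
\medskip

\noindent {\bf Proof.} Let $C=K[q,r,s,g^{-1}]$. Write
$p=z^{n+1}+\sum_{k=0}^na_kz^k$, and put
$e=\sum_{k=0}^na_kr^kq^{n-k}-q^{n+1}\in C$. Then (2) reads
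$$gx=r^{n+1}+qe.$$
Together with (3), this gives $gqz=gr-gx=qrs-qe$, that is,
$$gz=rs-e.$$
Thus $x,z\in C$. It follows that $xy=p(z)-q$ lies in $C$, and by (1) so does
$q^{n+1}y$.

The ideal of $C$ generated by $x$ and $q$ contains $r=x+qz$. By (3), it
contains the unit $g$. Hence $x$ and $q^{n+1}$ also generate the unit ideal,
say $\alpha x+\beta q^{n+1}=1$ with $\alpha,\beta\in C$. Then
$y=\alpha\cdot xy+\beta\cdot q^{n+1}y\in C$, which proves the first claim.

In particular, $q,r,s$ are algebraically independent. The second claim
follows by factoring out $g-c$ and using (3). $\Box$
\medskip

Thus the complement of $V(g)$, with the function $g$ on it, does not depend on
$p$. To recover $p$, we examine the zero fiber. In the next two lemmas, we
regard $g$ as a function on $\Aff^N$, where $N\ge3$ is arbitrary and $x,y,z$
are the first three coordinates. Put
$$L_i=\{x=0,\ z=z_i\}\subseteq\Aff^N,\qquad
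T=\Aff^1\setminus\{z_0,\dots,z_n\},\qquad \mu=\frac rq=z+\frac xq.$$
Along $L_i$, we have $dq=p'(z_i)\,dz-y\,dx$. Hence $dx$ and $dq$ are linear
coordinates on the normal plane to $L_i$ at each of its points.
\medskip

\noindent {\bf Lemma 2.2.} {\bf (i)} $\Crit(g)$ is the disjoint union of
$L_0,\dots,L_n$, and 0 is the only critical value of $g$.
\smallskip

\noindent {\bf (ii)} The variety $U=V(g)\setminus\Crit(g)$ is isomorphic to
$T\times\Aff^{N-2}$, with $\mu$ as the projection onto $T$. On $U$, we have
$$q=p(\mu),\qquad x=q\cdot(\mu-z). \eqno(4)$$

\noindent {\bf (iii)} At every point of $L_i$, the term of lowest degree in the
Taylor expansion of $g$ is $H_i(dx,dq)$, where
$$H_i(X,Y)=\prod_{j\ne i}\bigl(X-(z_j-z_i)Y\bigr).$$

\noindent {\bf Proof.} It is enough to consider $N=3$. Both $x$ and $q$ vanish
on $L_i$. By (1), $g$ vanishes to order at least $n$ at each point of $L_i$,
and its term of degree $n$ is the value at $(dx,dq)$ of the form
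$$\sum_{k=1}^{n+1}\frac{p^{(k)}(z_i)}{k!}X^{k-1}Y^{n+1-k}
=\frac{Y^{n+1}}{X}\;p\Bigl(z_i+\frac XY\Bigr)=H_i(X,Y).$$
This proves (iii). Since $n\ge2$, it also shows that $L_i\subseteq\Crit(g)$.

Since $g\equiv x^n$ modulo $q$, the set $\{g=q=0\}$ is the union of the lines
$L_i$. In particular, the algebra $A=K[x,y,z,q^{-1}]/\langle g\rangle$ has
dimension 2. The relations (4) hold in $A$, by (2) and the definition of
$\mu$. They express $q$ and $z$ in terms of $x,\mu,p(\mu)^{-1}$, and then (1)
does the same for $y$. Thus $A$ is a 2-dimensional quotient of the coordinate
ring of $T\times\Aff^1$, which is a domain of dimension 2. So the two rings
are isomorphic.

In particular, $A$ is regular, so $g$ has no critical points with $g=0$ and
$q\ne0$. By Proposition 2.1, it has none with $g\ne0$. This proves (i) and
(ii). $\Box$
\medskip

The function $\mu$ has several limits at a critical point, and the next lemma
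produces them. By an {\it arc} we mean a point with coordinates in $K[[t]]$.
\medskip

\noindent {\bf Lemma 2.3.} Let $o_i=(0,0,z_i,0,\dots,0)\in L_i$. For every
$j\ne i$, there is an arc $\gamma_{ij}$ in $V(g)$ such that
$\gamma_{ij}(0)=o_i$, and along which
$$q=p(z_j+t),\qquad \mu=z_j+t.$$
The tangent vector of this arc satisfies
$(dx,dq)=p'(z_j)\cdot(z_j-z_i,\,1)$.
\medskip

\noindent {\bf Proof.} Since $p'(z_i)\ne0$, there is a series $z(t)$ with
$z(0)=z_i$ and $p(z(t))=p(z_j+t)$. Put
$$x(t)=p(z_j+t)\cdot\bigl(z_j+t-z(t)\bigr),$$
and let $y$ and all the remaining coordinates be 0. Then $q=p(z(t))=p(z_j+t)$
and $\mu=z+x/q=z_j+t$. The formula for the tangent vector is immediate, and it
shows that $x(t)\ne0$. By (2), $xg$ vanishes along the arc, and therefore so
does $g$. $\Box$
\medskip

\noindent {\bf Proof of Theorem 1.1.} {\bf (i)} The isomorphism is the case
$c=-1$ of Proposition 2.1. The critical set of $g+1$ has codimension 2 by
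Lemma 2.2, while that of $xy+z^n+1$ has codimension 3. So the two surfaces are
not stably equivalent.
\medskip

{\bf (ii)} We mark with a tilde all objects attached to $\tilde p$. Suppose
first that $\tilde p(z)=\lambda^{n+1}p(z/\lambda)$, and let
$$\sigma(x,y,z)=(\lambda^{n+2}x,\ \lambda^{-1}y,\ \lambda z).$$
Then $\tilde q\circ\sigma=\lambda^{n+1}q$, and (1) gives
$\tilde g\circ\sigma=\lambda^{n(n+2)}g$. Thus the surfaces are equivalent if
$\lambda^{n(n+2)}=1$.

Now suppose that they are stably equivalent, so that
$(\tilde g+1)\circ\varphi=c(g+1)$ for an automorphism $\varphi$ of some
$\Aff^N$. Each of the polynomials $g+1$ and $\tilde g+1$ has 1 as its only
critical value. Hence $c=1$ and
$$\tilde g\circ\varphi=g.$$
Therefore, $\varphi$ maps $U$ onto $\tilde U$, and maps each $L_i$ onto one of
the $\tilde L_k$. We proceed in three steps.
\medskip

\noindent {\bf Step 1.} {\it On $U$, we have $\tilde\mu\circ\varphi=\theta(\mu)$
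for an isomorphism $\theta:T\to\tilde T$.}
\smallskip

The function $\tilde\mu\circ\varphi-\tilde z_0$ is invertible on
$U\cong T\times\Aff^{N-2}$, so it depends on $\mu$ only. This gives a morphism
$\theta:T\to\tilde T$. The same argument for $\varphi^{-1}$ gives its inverse.
Thus $\theta$ is a fractional linear transformation that takes
$\{z_0,\dots,z_n,\infty\}$ onto $\{\tilde z_0,\dots,\tilde z_n,\infty\}$.
\medskip

\noindent {\bf Step 2.} {\it For some $\lambda\in K^\ast$, we have
$\theta(\mu)=\lambda\mu$ and $\tilde p(z)=\lambda^{n+1}p(z/\lambda)$.}
\smallskip

Given $j$, choose $i\ne j$. The generic point of the arc $\gamma_{ij}$ lies in
$U$. By (4) and Step 1, along the arc $\varphi\circ\gamma_{ij}$ we have
$$\tilde q=\tilde p\bigl(\theta(z_j+t)\bigr).$$
The left hand side belongs to $K[[t]]$, so $\theta(z_j)\ne\infty$. Since $j$ is
arbitrary, $\theta$ fixes $\infty$ and takes the roots of $p$ onto the roots of
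$\tilde p$. Both sets of roots add up to 0, so the affine map $\theta$ has no
constant term. This proves the claim. We renumber the roots of $\tilde p$ so
that $\tilde z_j=\lambda z_j$.
\medskip

\noindent {\bf Step 3.} {\it We have $\lambda^{n(n+2)}=1$.}
\smallskip

Let $\varphi(L_0)=\tilde L_k$. The differential of $\varphi$ at $o_0$ induces a
linear map $\Lambda$ between the normal planes to $L_0$ and $\tilde L_k$. We
write it in the coordinates $(dx,dq)$ and $(dx,d\tilde q)$.

Let $1\le j\le n$. By (4) and Step 2, along $\varphi\circ\gamma_{0j}$ we have
$$\tilde q=\lambda^{n+1}p(z_j+t),\qquad
x=\tilde q\cdot\bigl(\lambda(z_j+t)-z\bigr),$$
and the coordinate $z$ equals $\lambda z_k$ at $t=0$. Comparing with Lemma 2.3
and dividing by $p'(z_j)$, we get
$$\Lambda(z_j-z_0,\ 1)=\bigl(\lambda^{n+2}(z_j-z_k),\ \lambda^{n+1}\bigr).$$
Since $n\ge2$, the vectors $(z_j-z_0,1)$ span the plane. Hence
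$$\Lambda(X,Y)=\bigl(\lambda^{n+2}(X+(z_0-z_k)Y),\ \lambda^{n+1}Y\bigr).$$
Now compare the terms of lowest degree in $\tilde g\circ\varphi=g$ at $o_0$. By
Lemma 2.2 (iii),
$$H_0(X,Y)=\tilde H_k\bigl(\Lambda(X,Y)\bigr)
=\lambda^{n(n+2)}\prod_{j\ne k}\bigl(X-(z_j-z_0)Y\bigr).$$
The coefficients of $X^n$ give $\lambda^{n(n+2)}=1$, and Theorem 1.1 is proved.
$\Box$
\medskip

\noindent {\bf Remark.} The isomorphism of Proposition 2.1 is defined over any
field containing the coefficients of $p$, and stable equivalence persists
under field extensions. Hence the quadric $\{xy+z^2+1=0\}$ has infinitely many
stably inequivalent embeddings in $\Aff^3$ over an arbitrary field of
characteristic 0. For instance, one can take $p=z^3+b$ with $b=1,2,3,\dots$

\bigskip

\noindent {\bf 3. Quadrics of higher dimension and other hypersurfaces}

\bigskip

\noindent {\bf Proof of Proposition 1.3.} Put
$$G=xt^2+2yt\Delta+z\Delta^2,\qquad u=xt+y\Delta,\qquad v=yt+z\Delta.$$
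Then $G=tu+\Delta v$. Expanding and using $xz-y^2=\Delta$, we get
$$xG=u^2+\Delta^3,\qquad yG=uv-t\Delta^2,\qquad zG=v^2+t^2\Delta.$$
Thus $K[x,y,z,t,G^{-1}]=K[t,u,\Delta,v,G^{-1}]$. As in Proposition 2.1, the map
$(t,u,\Delta,v)$ is an isomorphism of $V(G+1)$ onto $\{X_1X_2+X_3X_4+1=0\}$,
which is $Q_3$ up to a linear change of variables.

On the other hand, $G\in\langle t,\Delta\rangle^2$, so $\Crit(G)$ contains the
set $\{t=\Delta=0\}$ of codimension 2. The polynomial defining $Q_3$ has a
critical set of codimension 4. $\Box$
\medskip

For Proposition 1.4, we need the following example. Both the example and the
argument are from \cite{OAI}. We include a short proof, adding only the
observation that the critical value is unique.
\medskip

\noindent {\bf Lemma 3.1.} For every $m\ge3$, there is a polynomial $F$ in
$m+1$ variables such that $V(F)\cong\Aff^m$ and the set of critical values of
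$F$ is $\{-1\}$.
\medskip

\noindent {\bf Proof.} It is enough to consider $m=3$. In $K[h,u,v,w]$, put
$$x=u^3+hv,\qquad y=hw-u^2,\qquad e=v+uw,\qquad s=he^2-2uye+y^2w,$$
$$F=h+2s^2x-3sy^2+3s^3y-1,\qquad X=x+s^3,\qquad Y=y-s^2.$$
Direct expansion gives
$$x=he-yu,\qquad x^2+y^3=hs,\qquad X^2+Y^3=s(F+1).$$

The polynomial $F+1$ is homogeneous of weight 5 if $h,u,v,w$ have weights
$5,1,-2,-3$. By Euler's formula, it vanishes on $\Crit(F)$. At the point
$(2,0,-\frac12,\frac12)$, we have $s=1$ and $X=Y=F+1=0$. Differentiating the
last identity above, we see that this point is critical. So the set of
critical values is $\{-1\}$.

Now treat $h,x,y,s$ as independent variables, and let
$$R=K[h,x,y,s]/\langle x^2+y^3-hs,\ \ h+2s^2x-3sy^2+3s^3y-1\rangle.$$
The second relation eliminates $h$ and turns the first into $s=X^2+Y^3$. Hence
$R=K[X,Y]$ is a polynomial ring. The two relations also show that $h$ and $y$
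have no common zero. Taking $e$ as a variable in place of $v$, we see that the
coordinate ring of $V(F)$ is $R[u,e,w]$ modulo the relations
$$hw=y+u^2,\qquad he-yu=x,\qquad he^2-2uye+y^2w=s.$$
Modulo the second of these, we have
$$y^2(hw-y-u^2)=h(he^2-2uye+y^2w-s).$$
Thus, where $h\ne0$, the first two relations determine $w$ and $e$ in terms of
$u$, and imply the third. Where $y\ne0$, the last two determine $u$ and $w$ in
terms of $e$, and imply the first.

So $V(F)$ is a Zariski locally trivial $\Aff^1$-bundle over $\Aff^2$. Such a
bundle is a torsor under a line bundle. It is trivial because
$\mbox{Pic}(\Aff^2)=0$ and $H^1(\Aff^2,{\cal O})=0$. $\Box$
\medskip

The next lemma is classical.
\medskip

\noindent {\bf Lemma 3.2.} For any $c_1,\dots,c_k\in K$, there is a nonconstant
$\rho\in K[t]$ with $\rho(0)=0$ whose set of critical values is
$\{c_1,\dots,c_k\}$.
\medskip

\noindent {\bf Proof.} For $\beta\in K^k$, define $\rho_\beta$ by
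$\rho_\beta(0)=0$ and $\rho_\beta'=\prod_i(t-\beta_i)$. The map
$\beta\mapsto(\rho_\beta(\beta_1),\dots,\rho_\beta(\beta_k))$ is given by $k$
forms of degree $k+1$. Suppose that they all vanish at $\beta$, and let $l$ be
the number of distinct roots of $\rho_\beta$. Every root of $\rho'_\beta$ is
then a root of $\rho_\beta$, so $k=\deg\rho_\beta'=k+1-l$. Thus $l=1$, and
$\beta=0$. Since the forms have no nontrivial common zero, they define a
finite, hence surjective, map $\Aff^k\to\Aff^k$. $\Box$
\medskip

\noindent {\bf Proof of Proposition 1.4.} Let $F\in K[\xi]=K[\xi_0,\dots,\xi_m]$
be as in Lemma 3.1. After a translation, we have $F(0)=0$. Choose polynomials
$\eta_1,\dots,\eta_m\in K[\xi]$ that vanish at 0 and restrict to a system of
coordinates on $V(F)$. The differentials of $F,\eta_1,\dots,\eta_m$ at 0 are
linearly independent. After a linear change of variables, we may therefore
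assume that the linear parts of these polynomials are
$\xi_0,\xi_1,\dots,\xi_m$.

By Lemma 3.2, there is a nonconstant $\rho\in K[t]$ with $\rho(0)=0$ whose
critical values are the numbers $-1/b$, $b\in B$. For $f\in K[\xi]$ with
$f(0)=0$, put
$$f^\ast=f(\rho\xi_0,\dots,\rho\xi_m)/\rho\ \in K[t,\xi].$$
This is the usual deformation of $f$ to its linear part: the two are congruent
modulo $\rho$. We define
$$G=F^\ast(t,\ tu+P(y),\ y_1,\dots,y_m).$$

\noindent {\bf (i)} Let $A=K[t,\xi]/\langle F^\ast\rangle$. By the choice of
the $\eta_j$, we can write $\xi_i=E_i(\eta)+Ff_i$, where $f_i\in K[\xi]$ and
$E_i$ is a polynomial without constant term. Substituting $\rho\xi$ for $\xi$
and dividing by $\rho$, we get
$$\xi_i=E_i(\rho\eta^\ast)/\rho+F^\ast\cdot f_i(\rho\xi).$$
Hence $A$ is generated by $t,\eta_1^\ast,\dots,\eta_m^\ast$. Since
$\dim A=m+1$, it is a polynomial ring in these elements.

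The coordinate ring of $V(G)$ is
$$A[u]/\langle tu+P(\xi_1,\dots,\xi_m)-\xi_0\rangle.$$
Since $t$ divides $\rho$, we have $\xi_0\equiv0$ and $\xi_i\equiv\eta_i^\ast$
($i\ge1$) modulo $tA$. The defining relation therefore has the form
$$t(u+a)+P(\eta_1^\ast,\dots,\eta_m^\ast)=0$$
for some $a\in A$. Taking $u+a$ as a new variable, we obtain (i).
\medskip

\noindent {\bf (ii)} Write $F^\ast=\xi_0+\rho\cdot M(t,\xi)$. We find the
critical points of $G$ according to the value of $t$.
\medskip

\noindent {\bf Case 1.} $t=0$. Here
$$G=P(y),\qquad \frac{\de G}{\de u}=0,\qquad
\frac{\de G}{\de y_i}=\frac{\de P}{\de y_i},\qquad
\frac{\de G}{\de t}=u+\rho'(0)\,M(0,P(y),y).$$
The last expression vanishes for exactly one value of $u$. So the critical
values in this case are those of $P$.
\medskip

\noindent {\bf Case 2.} $t\ne0$ and $\rho(t)=0$. Here $\de G/\de u=t\ne0$, so
there are no critical points.
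\medskip

\noindent {\bf Case 3.} $\rho(t)\ne0$. Then $t\ne0$ as well, so the functions
$t$ and $\zeta=\rho\cdot(tu+P(y),y_1,\dots,y_m)$ identify this open set with
$\{\rho\ne0\}\times\Aff^{m+1}$. In these coordinates, $G=F(\zeta)/\rho(t)$.
Since $F=-1$ on the nonempty set $\Crit(F)$, a point is critical if and only if
$\zeta\in\Crit(F)$ and $\rho'(t)=0$. The corresponding values $-1/\rho(t)$ are
exactly the elements of $B$. $\Box$
\medskip

\noindent {\bf Proof of Theorem 1.2.} The cases $d=2$ and $d=3$ follow from
Theorem 1.1 and Proposition 1.3. For $d\ge4$, apply Proposition 1.4 to
$P=y_1^2+\dots+y_{d-1}^2+1$. For each finite $B\subseteq K^\ast$, we get a
hypersurface $V(G)\cong Q_d$ such that the set of critical values of $G$ is
$\{1\}\cup B$. Sets that are not proportional give stably inequivalent
hypersurfaces, and the polynomial defining $Q_d$ has only one critical value.
So it suffices to take sets $\{1\}\cup B$ with $2,3,4,\dots$ elements. $\Box$

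\begin{thebibliography}{99}

\bibitem{AM} S.~S.~Abhyankar and T.-T.~Moh, {\it Embeddings of the line in the
plane}, J. Reine Angew. Math. {\bf 276} (1975), 148--166.

\bibitem{Da} D.~Daigle, {\it On polynomials in three variables annihilated by
two locally nilpotent derivations}, J. Algebra {\bf 310} (2007), 303--324.

\bibitem{Fr} G.~Freudenburg, {\it Local slice constructions in $k[X,Y,Z]$},
Osaka J. Math. {\bf 34} (1997), 757--767.

\bibitem{FM} G.~Freudenburg and L.~Moser-Jauslin, {\it Embeddings of
Danielewski surfaces}, Math. Z. {\bf 245} (2003), 823--834.

\bibitem{Ka} S.~Kaliman, {\it Polynomials with general ${\bf C}^2$-fibers are
variables}, Pacific J. Math. {\bf 203} (2002), 161--190.

\bibitem{MRSY} L.~Makar-Limanov, P.~van Rossum, V.~Shpilrain and J.-T.~Yu,
{\it The stable equivalence and cancellation problems}, Comment. Math. Helv.
{\bf 79} (2004), 341--349; arXiv:math/0310060.

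\bibitem{OAI} OpenAI, {\it An explicit noncoordinate polynomial with affine
three-space zero fibre}, preprint, September 24, 2026, github.com/openai/math.

\bibitem{Po} P.-M.~Poloni, {\it Classification(s) of Danielewski
hypersurfaces}, Transform. Groups {\bf 16} (2011), 579--597; arXiv:0912.3241.

\bibitem{SY} V.~Shpilrain and J.-T.~Yu, {\it Embeddings of hypersurfaces in
affine spaces}, J. Algebra {\bf 239} (2001), 161--173.

\bibitem{Su} M.~Suzuki, {\it Propri\'et\'es topologiques des polyn\^omes de
deux variables complexes, et automorphismes alg\'ebriques de l'espace
${\bf C}^2$}, J. Math. Soc. Japan {\bf 26} (1974), 241--257.

\end{thebibliography}

\end{document}
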